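\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\X}{\mathfrak{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\pr}{\mathbf{P}}
\newcommand{\ex}{\mathbf{E}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\sub}{\subseteq}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A characterization of the boundary Harnack inequality]{A characterization of the boundary Harnack inequality for Markov processes with jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give necessary and sufficient conditions for a Hunt process with long jumps to satisfy the scale-invariant boundary Harnack inequality in arbitrary open sets: the jump kernel must satisfy the inequality itself, and the probability of leaving a ball by small jumps alone must be bounded away from one. The equivalence holds for non-atomic kernels on spaces with connected annuli, such as $\R^k$ with $k\ge2$, and for symmetric non-atomic kernels on all geodesic spaces. For L\'evy processes it is an explicit condition on the L\'evy triplet. We also prove the inequality at a fixed scale, where a diffusion part is allowed, without duality, Feller properties or bump functions, under an integral test which is sharp.
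\end{abstract}

\maketitle

\section{Introduction}\label{sec:int}

The boundary Harnack inequality (BHI) compares two nonnegative harmonic functions which vanish off their domain near a given point. For diffusions its validity is a property of the domain. A process with jumps can leave a thin part of the domain in one step, and BHI may then hold in all open sets at once. It thus becomes a property of the process, and one may ask which processes have it.

For the Laplacian in Lipschitz domains BHI is due to B.~Dahlberg, A.~Ancona and J.-M.~Wu (\cite{Dah,Anc,Wu}). For the fractional Laplacian it was obtained in Lipschitz sets by K.~Bogdan (\cite{Bog}), and in all open sets by K.~Bogdan, T.~Kulczycki and M.~Kwa\'snicki (\cite{BKK08}). Other isotropic L\'evy processes were treated in \cite{KSV,GK}, and stable-like operators in non-divergence form in \cite{RS}. In 2012 K.~Bogdan, T.~Kumagai and M.~Kwa\'snicki (\cite{BKK}) proved the following statement for Hunt processes on a metric space $\X$, with a localization radius $R_0\in(0,\infty]$.
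\medskip
\begin{enumerate}[label={\rm (BHI)},leftmargin=4em]
\item For all $x_0\in\X$ and $0<r<R<R_0$ there is $C=C(x_0,r,R)$ with the following property. If $D\sub B(x_0,R)$ is open, and $f,g\ge0$ are regular harmonic in $D$ and equal to zero on $B(x_0,R)\setminus D$, then
\begin{equation}\label{eq:bhi}
 f(x)g(y)\le C f(y)g(x),\qquad x,y\in B(x_0,r).
\end{equation}
\end{enumerate}
\medskip
They assumed duality of two Feller and strong Feller processes, existence of bump functions in the domains of both generators, comparability of the jump kernel, and a bound for Green functions. Under stable-like scaling they showed that (BHI) is \emph{scale-invariant}, meaning that $C$ depends only on $r/R$.

Both results have since been extended. In 2024 S.~Cao and Z.-Q.~Chen (\cite{CC}) proved the scale-invariant inequality without duality. They assume two comparability conditions on the jump kernel, together with estimates of its tails and of exit times in terms of one doubling function of the radius. In 2026 Z.-Q.~Chen and J.-M.~Wang (\cite{CW2}) proved (BHI) at a fixed scale with the bump functions replaced by exit estimates for the process and its dual. All these conditions are sufficient ones. For an individual set $D$, and under duality and comparability of the kernel, \cite{CW1} gives a necessary and sufficient condition in terms of the Green functions of subsets of $D$.

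Our main result, Theorem~\ref{th:main}, states that (BHI) is scale-invariant \emph{if and only if} two conditions hold. The first is \eqref{eq:bhi} for the L\'evy kernel:
\[
 \nu(x,E)\nu(y,F)\le c\,\nu(y,E)\nu(x,F),\qquad E,F\sub\X\setminus B(x,3d(x,y)).
\]
The second is that, for some $\eps,p\in(0,1)$, the process started at $x$ leaves $B(x,r)$ without a jump of length $\eps r$ or more with probability at most $p$. Neither condition refers to general open sets, a dual process or a scale function. The equivalence is proved for processes which have long jumps and a non-atomic kernel, when either annuli in $\X$ are connected, or $\X$ is geodesic and the kernel is symmetric. Examples show that these provisos cannot be omitted. With a polynomial form of the first condition, the second is necessary and sufficient on every state space. This contains the theorem of \cite{CC}, up to a constant factor in $R_0$.

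Sufficiency is deduced from Theorem~\ref{th:fixed}, which gives \eqref{eq:bhi} at a fixed scale and allows a diffusion part. Unlike \cite{BKK,CW2}, it needs neither a dual process nor pointwise bounds for Green functions, so it applies to non-divergence form diffusions with jumps and measurable coefficients. It is only a sufficient condition, and it does not formally contain the fixed-scale theorems of those papers, because it restricts the growth of the constants on balls of radius $t$ by a function $\Phi$ with $\int_0^1\log\Phi(t)dt<\infty$. We show that this test is sharp.

As in \cite{BKK08,BKK}, we factorize harmonic functions by means of an escape estimate and a local supremum estimate. We obtain both from one iteration, which goes back to Y.~Domar's treatment of the $\log\log$ theorem (\cite{Dom}). Related iterations are standard in proofs of Harnack inequalities, see \cite{BL}, and the escape estimate was proved in \cite{CC} by the box method. To pass from the two estimates to BHI with no information on the tails of $\nu$, we cut the path into excursions across a shell in which few jumps land. In the converse direction we test BHI against the probability of a distant jump, as in \cite{CW1}, but we do so on disconnected sets.

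Section~\ref{sec:pre} introduces the conditions. In Section~\ref{sec:bhi} we state the theorems and prove sufficiency, leaving the two estimates to Section~\ref{sec:it}. Necessity is proved in Section~\ref{sec:nec}. Section~\ref{sec:ex} contains applications and counterexamples.

\section{Assumptions and Preliminaries}\label{sec:pre}

Let $(\X,d)$ be a locally compact separable metric space, and let $X_t$ be a Hunt process on $\X$ with lifetime $\zeta$ and cemetery $\partial$ (\cite{BG}). Its paths are right-continuous and have left limits in $\X$ before $\zeta$. Sets and functions are Borel, functions vanish at $\partial$, $X_\infty=\partial$, and $0\cdot\infty=0$. Balls are open, and $E^c=\X\setminus E$. We write $a\approx b$ if $c^{-1}b\le a\le cb$ for a constant $c$. For an open set $U$ and $r>0$ let
\[
 \tau_U=\inf\{t\ge0:X_t\notin U\},\qquad \sigma_r=\inf\{t\in(0,\zeta):d(X_{t-},X_t)\ge r\}.
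\]
A function $f\ge0$ is \emph{regular harmonic} in $U$ if $f(x)=\ex_xf(X_{\tau_U})$ for $x\in U$. The strong Markov property then gives $f(x)=\ex_xf(X_T)$ for all stopping times $T\le\tau_U$.

Every Hunt process has a L\'evy system (\cite{BJ}), that is, a kernel $\nu$ on $\X$ with $\nu(x,\{x\})=0$ and a continuous additive functional $H_t$ such that
\begin{equation}\label{eq:ls}
 \ex_x\sum_{0<t\le T}F(X_{t-},X_t)=\ex_x\int_0^T\!\int_\X F(X_t,y)\nu(X_t,dy)\,dH_t
\end{equation}
for stopping times $T$ and $F\ge0$ vanishing on the diagonal. In most examples $H_t=t$. We let $G_Uh(x)=\ex_x\int_0^{\tau_U}h(X_t)dH_t$. A special case of \eqref{eq:ls} is the Ikeda--Watanabe formula: if $f\ge0$ vanishes on $\overline U$, then
\begin{equation}\label{eq:iw}
 \ex_xf(X_{\tau_U})=G_U(\nu f)(x),\qquad x\in U.
\end{equation}
Our only standing assumption is qualitative. It says that long jumps are possible.

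\begin{assumption}\label{as}
The functional $H_t$ is strictly increasing on $[0,\zeta)$, and $0<\nu(x,B(x,r)^c)<\infty$ for all $x\in\X$ and $0<r<R_0$.
\end{assumption}

A set $N$ is \emph{negligible} if $G_\X\ind_N=0$ everywhere, and `almost every' refers to such sets. By Assumption~\ref{as}, the complement of a negligible set is dense. We consider the following conditions.

\begin{enumerate}[leftmargin=3em]
\item[(J)] There are a negligible set $N$ and constants $c_J,\theta$ such that
\[
 \nu(x,E)\nu(y,F)\le c_J\Bigl(1+\frac{d(x,y)}{s}\Bigr)^{\theta}\nu(y,E)\nu(x,F)
\]
whenever $x,y\notin N$, $d(x,y)<R_0$, $s>0$ and $E,F\sub(B(x,s)\cup B(y,s))^c$.
\item[(J$_0$)] There are a negligible set $N$ and a constant $c_J$ such that
\[
 \nu(x,E)\nu(y,F)\le c_J\,\nu(y,E)\nu(x,F)
\]
whenever $x,y\notin N$, $0<d(x,y)<R_0$ and $E,F\sub B(x,3d(x,y))^c$.
\item[(B)] There are $\eps,p\in(0,1)$ such that
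\[
 \pr_x(\tau_{B(x,r)}<\sigma_{\eps r}\wedge\zeta)\le p,\qquad x\in\X,\ 0<r<R_0.
\]
\end{enumerate}

Clearly (J) implies (J$_0$). A jump of length at least $2r$ takes the process out of $B(x,r)$, so by \eqref{eq:ls} condition (B) holds whenever
\begin{equation}\label{eq:suffB}
 \inf_{x\in\X,\ 0<r<R_0}\ \ex_x\int_0^{\tau_{B(x,r)}}\nu(X_t,B(X_t,2r)^c)\,dH_t>0.
\end{equation}
To pass from (J$_0$) back to (J) we use either of the following hypotheses.

\begin{enumerate}[leftmargin=3em]
\item[(G1)] $\X$ is connected, and there is $L\ge1$ such that for all $z\in\X$ and $r>0$, any two points of $\{x:r\le d(z,x)\le2r\}$ can be joined by a curve of length at most $Lr$ which avoids $B(z,r/L)$.
\item[(G2)] $\X$ is geodesic, and $m(dx)\nu(x,dy)$ is symmetric for some $\sigma$-finite measure $m$ which is positive on nonempty open sets and zero on negligible sets.
\end{enumerate}

The first holds in $\R^k$ for $k\ge2$. The second allows symmetric processes on the line, or on the Sierpi\'nski gasket with its geodesic metric.

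Multiplying $dH_t$ by $a(X_t)$ and dividing $\nu(x,\cdot)$ by $a(x)$, for a positive function $a$, affects neither \eqref{eq:ls} nor the above conditions. We use this freedom as follows.

\begin{lemma}\label{lem:norm}
Assume {\rm(J)}. Let $B=B(x_0,r)$ and $F=B(x_0,2r)^c$, where $3r<R_0$. The L\'evy system can be chosen so that $\nu(x,F)=1$ for $x\in B$. Then for $x,y\in B\setminus N$ and $0<s\le r$,
\begin{equation}\label{eq:norm}
 \nu(x,\cdot)\le c_J(3r/s)^\theta\,\nu(y,\cdot)\quad\text{on }(B(x,s)\cup B(y,s))^c.
\end{equation}
\end{lemma}

\begin{proof}
Take $a=\nu(\cdot,F)$ on $B$ and $a=1$ elsewhere. By Assumption~\ref{as}, $0<a<\infty$. The new functional is finite before $\zeta$, by \eqref{eq:ls} and because finitely many jumps from $B$ to $F$ occur by any time $t<\zeta$. Now \eqref{eq:norm} is (J) for this $F$.
\end{proof}

The next lemma recovers a function from its Green potentials in small balls.

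\begin{lemma}\label{lem:diff}
Let $Z$ be open and $G_Z|h|<\infty$ on $Z$. If $\{x\in Z:h(x)>0\}$ is not negligible, then for every $\delta>0$ there are $x\in Z$ and $\eta\in(0,\delta]$ such that $G_{Z\cap B(x,\eta)}h(x)>0$.
\end{lemma}

\begin{proof}
Suppose that the conclusion fails for some $\delta$. For $\eta\le\delta$ let $T_0=0$, and let $T_{j+1}$ be the first exit time from $Z\cap B(X_{T_j},\eta)$ after $T_j$. Since the paths have left limits, $T_j\uparrow\tau_Z$. If $\ph\ge0$ is bounded and uniformly continuous, then by the strong Markov property
\[
 \ex_x\sum_j\ph(X_{T_j})\int_{T_j}^{T_{j+1}}h(X_t)dH_t\le0,\qquad x\in Z.
\]
Letting $\eta\to0$ we get $G_Z(\ph h)(x)\le0$. As $\ph$ is arbitrary, $G_Z\ind_{\{h>0\}}=0$ on $Z$. All but countably many of the times at which $X_t\in Z$ lie between a rational time and the next exit from $Z$. By the Markov property at rational times, $Z\cap\{h>0\}$ is negligible.
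\end{proof}

\section{Boundary Harnack inequality}\label{sec:bhi}

In each implication of the following theorem, the localization radius in the conclusion is that of the hypothesis divided by a constant, which is absolute or depends only on $L$. The theorem may therefore be read either for some $R_0>0$ or for $R_0=\infty$.

\begin{theorem}\label{th:main}
Let Assumption~\ref{as} hold.
\begin{enumerate}[label={\rm(\alph*)}]
\item Conditions {\rm(J)} and {\rm(B)} imply scale-invariant {\rm(BHI)}, with $C$ depending only on $r/R$, $c_J$, $\theta$, $\eps$ and $p$.
\item Condition {\rm(J)} and scale-invariant {\rm(BHI)} imply {\rm(B)}.
\item If the measures $\nu(x,\cdot)$ have no atoms, then scale-invariant {\rm(BHI)} implies {\rm(J$_0$)}.
\item Under {\rm(G1)} or {\rm(G2)}, condition {\rm(J$_0$)} implies {\rm(J)}.
\end{enumerate}
In particular, if the measures $\nu(x,\cdot)$ have no atoms and {\rm(G1)} or {\rm(G2)} holds, then
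\[
 \text{scale-invariant {\rm(BHI)}}\quad\Longleftrightarrow\quad\text{{\rm(J$_0$)} and {\rm(B)}}.
\]
\end{theorem}

Parts (b)--(d) are proved in Section~\ref{sec:nec}. Part (a) follows from the next result.

\begin{theorem}\label{th:fixed}
Let $K\sub\X$ be nonempty, $s>0$ and $W=\{x:d(x,K)<s\}$. Let $\mu$ be a probability measure on $\X$, let $\eps,p\in(0,1)$, and let $\Phi,\Psi:(0,1]\to[1,\infty)$ be non-increasing, with
\begin{equation}\label{eq:test}
 \int_0^1\log\Phi(t)\,dt<\infty.
\end{equation}
Suppose that the following hold for every $t\in(0,1]$.
\begin{enumerate}[label={\rm(\roman*)}]
\item For almost every $x\in W$ we have $\Psi(t)^{-1}\mu\le\nu(x,\cdot)\le\Phi(t)\mu$ on $B(x,ts)^c$.
\item If $B(x,ts)\sub W$, $\tau=\tau_{B(x,ts)}$ and $\mu(A)\le1/\Phi(t)$, then
\[
 \pr_x\Bigl(\tau<\sigma_{\eps ts}\wedge\zeta,\ \int_0^\tau\ind_{A^c}(X_u)dH_u<\frac1{\Phi(t)}\Bigr)\le p.
\]
\end{enumerate}
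Then there is $C=C(\eps,p,\Phi,\Psi)$ such that $f(x)g(y)\le Cf(y)g(x)$ for $x,y\in K$, whenever $D\sub W$ is open and $f,g\ge0$ are regular harmonic in $D$ and zero on $W\setminus D$.
\end{theorem}

With $K=B(x_0,r)$ and $s\le R-r$ this gives \eqref{eq:bhi}. Condition (ii) is weaker than (B): instead of making a long jump, the process may spend some time outside a given small set.

In the proof we rescale the metric so that $s=1$, and we write $\rho(x)=d(x,K)$. We need two estimates, valid under the hypotheses of Theorem~\ref{th:fixed} and proved in Section~\ref{sec:it}. In both, $0<a<b\le1$, the set $V\sub\{\rho<b\}$ is open, and $C(\delta)$ depends only on $\delta$, $\eps$, $p$ and $\Phi$.

\begin{lemma}[Escape estimate]\label{lem:esc}
If $x\in V$ and $\rho(x)\le a$, then
\[
 \pr_x(X_{\tau_V}\in\{\rho\ge b\})\le C(b-a)\,G_V\ind(x).
\]
\end{lemma}

\begin{lemma}[Local supremum estimate]\label{lem:sup}
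Suppose that $G_V\ind\le M$. If $u\ge0$ is bounded, regular harmonic in $V$ and zero on $\{\rho<b\}\setminus V$, then
\[
 u(x)\le(M+1)\,C(b-a)\int_\X u\,d\mu\qquad\text{when }\rho(x)\le a.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:fixed}]
\emph{Step 1.} We choose a shell of small measure. Pick $h\in\{0,0.5\}$ with $\mu(h\le\rho<h+0.5)\le1/2$. Let $\Gamma=\{h\le\rho<h+0.5\}^c$ and $b=h+0.4$. Every open $V\sub\{h+0.1<\rho<b\}$ lies at distance at least $0.1$ from $\Gamma$. Since $\mu(\Gamma)\ge1/2$, \eqref{eq:iw} and (i) give
\[
 1\ge\pr_x(X_{\tau_V}\in\Gamma)\ge\frac{G_V\ind(x)}{2\Psi(0.1)},\qquad x\in V.
\]
For such $V$, Lemma~\ref{lem:sup} holds on $\{\rho\le h+0.3\}$ with the constant $C_0=(2\Psi(0.1)+1)C(0.1)$. Divide $(h+0.1,h+0.3]$ into $\lceil2C_0\rceil$ intervals of equal length $2\delta$. One of them, say $(a,a+2\delta]$, satisfies
\begin{equation}\label{eq:thin}
 \mu(a<\rho\le a+2\delta)\le\frac1{2C_0}.
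\end{equation}
Note that $\delta$ depends only on $\eps,p,\Phi,\Psi$. We let
\[
 U=D\cap\{\rho<b\},\qquad V=U\cap\{\rho>a\},\qquad U'=U\cap\{\rho<a+\delta\}.
\]

\emph{Step 2.} We estimate one excursion. Let $\phi\ge0$ be bounded and zero on $\{\rho<b\}$, and put
\[
 u(x)=\ex_x\phi(X_{\tau_V}),\qquad v(x)=\ex_xu(X_{\tau_{U'}}),\qquad I=\int_\X u\,d\mu.
\]
Then $u=0$ on $\{\rho<b\}\setminus V$, in particular on $\{\rho\le a\}$. By Step~1, $u\le C_0I$ on $\{\rho\le a+2\delta\}$. Hence \eqref{eq:thin} yields
\begin{equation}\label{eq:half}
 \int_{\{\rho>a+2\delta\}}u\,d\mu\ge\frac I2.
\end{equation}
Let $x\in U$ and $\rho(x)\le a$. We split $v(x)$ according to the position of $X_{\tau_{U'}}$. The set $\{\rho<a+\delta\}$ contributes nothing, because there the exit position lies outside $U$. By Lemma~\ref{lem:esc}, the set $\{a+\delta\le\rho\le a+2\delta\}$ contributes at most $C_0IC(\delta)G_{U'}\ind(x)$. On $\{\rho>a+2\delta\}$ we use \eqref{eq:iw}, (i) and \eqref{eq:half}. Altogether,
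\begin{equation}\label{eq:one}
 c_1I\,G_{U'}\ind(x)\le v(x)\le c_2I\,G_{U'}\ind(x),
\end{equation}
where $c_1=1/(2\Psi(\delta))$ and $c_2=\Phi(\delta)+C_0C(\delta)$.

\emph{Step 3.} We sum over the excursions. Start the process at $x\in K\cap D$, and let
\[
 T_0=0,\qquad T_j'=\inf\{t\ge T_j:X_t\notin U'\},\qquad T_{j+1}=\inf\{t\ge T_j':X_t\notin V\}.
\]
If $T_j<\tau_U$, then $\rho(X_{T_j})\le a$ and $T_{j+1}\le\tau_U$. If moreover $T_{j+1}<\tau_U$, then $\rho(X_{T_j'})\ge a+\delta$ and $\phi(X_{T_{j+1}})=0$. Since the paths have left limits, on $\{\tau_U<\zeta\}$ we have $T_j=\tau_U$ for large $j$. By the strong Markov property,
\[
 \ex_x\phi(X_{\tau_U})=\sum_{j\ge0}\ex_x\bigl(\phi(X_{T_{j+1}});T_j<\tau_U\bigr)=\sum_{j\ge0}\ex_x\bigl(v(X_{T_j});T_j<\tau_U\bigr).
\]
Let $w(x)=\sum_j\ex_x(G_{U'}\ind(X_{T_j});T_j<\tau_U)$. By \eqref{eq:one},
\[
 c_1I\,w(x)\le\ex_x\phi(X_{\tau_U})\le c_2I\,w(x),\qquad x\in K\cap D.
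\]
Here $I$ does not depend on $x$, and $w$ does not depend on $\phi$. We apply this to $\phi=\min(f,n)\ind_{\{\rho\ge b\}}$ and to $\phi=\min(g,n)\ind_{\{\rho\ge b\}}$, multiply, and let $n\to\infty$. This gives the theorem with $C=(c_2/c_1)^2$ for $x,y\in K\cap D$. If $x$ or $y$ is in $K\setminus D$, then $f(x)g(y)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}{\rm(a)}]
Let $R<R_0/12$, and let $x,y\in B(x_0,r)$ with $\ell=d(x,y)>0$. We take $K=\{x,y\}$ and $s=\min(\ell/4,R-r)$. Then $W\sub B(x_0,R)\cap B(x,2\ell)$ and $\ell/s\le\lambda$, where $\lambda=\max(4,2r/(R-r))$.

Choose the L\'evy system as in Lemma~\ref{lem:norm} for the ball $B(x,2\ell)$. Pick $x'\in B(x,s)\setminus N$ and $y'\in B(y,s)\setminus N$, so that $d(x',y')>2s$. Let $\mu_0$ be equal to $\nu(x',\cdot)$ on $B(x',s)^c$ and to $\nu(y',\cdot)$ on $B(x',s)$. Then $1\le\mu_0(\X)<\infty$. By \eqref{eq:norm}, the inequalities in (i) hold for $\mu_0$ with $\Phi(t)=\Psi(t)=\max(1,c_J(6\lambda/t)^\theta)$. We divide $\mu_0$ and $\nu$ by $\mu_0(\X)$, and multiply $H_t$ by this number. Then (i) holds, and (ii) follows from (B). It remains to apply Theorem~\ref{th:fixed} to $D\cap W$.
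\end{proof}

\section{Iteration over shells}\label{sec:it}

In this section we prove Lemmas~\ref{lem:esc} and~\ref{lem:sup}. In both proofs, crossing a shell of width $2t$ gains the factor $p$ and costs an error of order $\Phi(\eps t)$. The test \eqref{eq:test} lets us fit infinitely many shells into a given width while keeping the errors summable.

\begin{lemma}\label{lem:seq}
For every $\delta\in(0,1]$ there are $t_0,t_1,\ldots>0$ such that
\[
 \sum_{j\ge0}2t_j<\delta\qquad\text{and}\qquad C(\delta):=2\sum_{j\ge0}p^j\Phi(\eps t_j)<\infty.
\]
\end{lemma}

\begin{proof}
Let $e_j$ be the length of the interval $\{t\in(0,1]:\Phi(\eps t)>p^{-j/2}\}$. By \eqref{eq:test}, $\sum_je_j<\infty$. Take $t_j=e_{n+j}+2^{-n-j}$ with $n$ large. Then $\Phi(\eps t_j)\le p^{-(n+j)/2}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:esc}]
For $a<r\le b$ let $S_r$ be the exit time from $\{\rho<r\}$, and let $\Omega_r=\{S_r\le\tau_V,\ S_r<\zeta\}$. We claim that if $r+2t\le b$, then
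\begin{equation}\label{eq:stepesc}
 \pr_x(\Omega_{r+2t})\le p\,\pr_x(\Omega_r)+2\Phi(\eps t)G_V\ind(x).
\end{equation}
By \eqref{eq:ls} and (i), a jump of length at least $\eps t$ occurs in $(0,\tau_V]$ with probability at most $\Phi(\eps t)G_V\ind(x)$. By Markov's inequality, the same bound holds for the probability that $H_{\tau_V}\ge1/\Phi(t)$. Suppose that neither event occurs, and that $\Omega_{r+2t}$ does. Then $\Omega_r$ occurs and $\rho(X_{S_r})<r+t$, so that $B(X_{S_r},t)\sub\{\rho<r+2t\}$. After $S_r$ the process leaves this ball no later than at $S_{r+2t}$. It does so alive, with no jump of length at least $\eps t$, and $H$ increases meanwhile by less than $1/\Phi(t)$. The strong Markov property at $S_r$ and (ii) with $A=\varnothing$ give \eqref{eq:stepesc}.

We iterate \eqref{eq:stepesc} along $r_0=b$, $r_{j+1}=r_j-2t_j$, with $t_j$ from Lemma~\ref{lem:seq} for $\delta=b-a$. This gives $\pr_x(\Omega_b)\le p^n+C(b-a)G_V\ind(x)$ for every $n$. The event in the lemma is contained in $\Omega_b$.
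\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sup}]
Let $I=\int u\,d\mu$ and $u^*(r)=\sup\{u(x):\rho(x)\le r\}$. We claim that if $r+2t<b$, then
\begin{equation}\label{eq:stepsup}
 u^*(r)\le p\,u^*(r+2t)+(M+1)\Phi(\eps t)I.
\end{equation}
Fix $x\in V$ with $\rho(x)\le r$. Let $\tau=\tau_{B(x,t)}$ and $A=\{u>\Phi(t)I\}$, so that $\mu(A)\le1/\Phi(t)$. As in \cite[Section~4]{BKK}, we stop the process at a level of an additive functional. Let $Q_v=\int_0^{v\wedge\tau}\ind_{A^c}(X)\,dH$ and $S_\alpha=\inf\{v:Q_v>\alpha\}$. By a change of variables,
\[
 \int_0^\infty\ind_A(X_{S_\alpha})\,d\alpha=\int_0^\infty\ind_A(X_v)\,dQ_v=0.
\]
Hence we can fix $\alpha\in(0,1/\Phi(t))$ with $\pr_x(X_{S_\alpha}\in A)=0$. We have $u(x)=\ex_xu(X_T)$ for $T=\min(\tau_V,\tau,\sigma_{\eps t},S_\alpha)$, and there are four cases.
\begin{itemize}
\item If $T\ge\zeta$ or $T=\tau_V<\tau$, then $u(X_T)=0$.
\item If $T=S_\alpha$, then $u(X_T)\le\Phi(t)I$ almost surely.
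\item By \eqref{eq:ls} and (i), $\ex_x(u(X_T);T=\sigma_{\eps t})\le\Phi(\eps t)I\,\ex_xH_T\le M\Phi(\eps t)I$.
\item In the remaining case $T=\tau<\sigma_{\eps t}\wedge\zeta$ and $Q_\tau\le\alpha$. By (ii) this has probability at most $p$. Moreover $d(x,X_T)<2t$, so $u(X_T)\le u^*(r+2t)$.
\end{itemize}
This proves \eqref{eq:stepsup}. Iterating along $r_0=a$, $r_{j+1}=r_j+2t_j$, we obtain $u^*(a)\le p^n\sup u+(M+1)C(b-a)I$ for every $n$.
\end{proof}

\section{Necessity of the conditions}\label{sec:nec}

Here we prove parts (b)--(d) of Theorem~\ref{th:main}. We use (BHI) only with $r=R/2$, and $C$ denotes the corresponding constant. The idea is that in a small, separate component of $D$ a harmonic function is governed by the L\'evy kernel, and BHI carries this information to the other components.

\begin{proof}[Proof of Theorem~\ref{th:main}{\rm(b)}]
Fix $x_0$ and $r<R_0/3$. We rescale the metric so that $r=56$, and write $|x|=d(x_0,x)$. Choose the L\'evy system and the set $F$ as in Lemma~\ref{lem:norm}, and let $c_1$ be the constant in \eqref{eq:norm} for $s=1$.

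\emph{Step 1.} Let $U=B(x_0,1)$, $y_0\in U\setminus N$, $Z=B(x_0,2)^c$ and $\Lambda=\nu(y_0,Z)\in[1,\infty)$. The shells $\Sigma_R=\{R/4-1\le|x|<R+1\}$ with $R=12$ and $R=56$ are disjoint subsets of $Z$. Fix $R\in\{12,56\}$ so that $\nu(y_0,\Sigma_R)\le\Lambda/2$, and let
\[
 \Gamma=Z\setminus\Sigma_R,\qquad V=\{R/4<|x|<R\},\qquad D=U\cup V.
\]
The mutual distances of $U$, $V$ and $\Gamma$ are at least $1$. By \eqref{eq:norm}, $\nu(\cdot,Z)\le c_1\Lambda$ almost everywhere in $U$, and $\nu(\cdot,\Gamma)\ge\Lambda/(2c_1)$ almost everywhere in $D$. Consider
\[
 f(x)=\pr_x(X_{\tau_D}\in B(x_0,R)^c),\qquad g(x)=\pr_x(X_{\tau_D}\in F).
\]
By \eqref{eq:iw}, $g=G_D\ind>0$ in $D$, and
\[
 f(x_0)\le\pr_{x_0}(X_{\tau_U}\in Z)\le c_1\Lambda\,G_U\ind(x_0)\le c_1\Lambda\,g(x_0).
\]
Thus for $x\in V\cap B(x_0,R/2)$, (BHI) and \eqref{eq:iw} give
\[
 f(x)\le Cc_1\Lambda\,G_D\ind(x)\le c_2\,\pr_x(X_{\tau_D}\in\Gamma),\qquad c_2=2Cc_1^2.
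\]
If $X_{\tau_D}\in\Gamma$, then the process leaves $V$ by a jump to $U\cup\Gamma$. Therefore
\begin{equation}\label{eq:attempt}
 \pr_x(X_{\tau_V}\in B(x_0,R)^c)\le c_2\,\pr_x(\sigma_1\le\tau_V),\qquad x\in V\cap B(x_0,R/2).
\end{equation}

\emph{Step 2.} We sum \eqref{eq:attempt} over the attempts to cross $V$. Start the process at $x_0$, and let $\tau=\tau_{B(x_0,R)}$, $\Omega=\{\tau<\sigma_1\wedge\zeta\}$, $S_0'=0$ and
\[
 S_j=\inf\{t\ge S_{j-1}':X_t\notin B(x_0,R/4+1)\},\qquad S_j'=\inf\{t\ge S_j:X_t\notin V\}.
\]
If $S_{j-1}'<\tau$ and $S_j<\sigma_1\wedge\zeta$, then $R/4+1\le|X_{S_j}|<R/4+2<R/2$. On $\Omega$, since the paths have left limits, there is $j$ with $S_j<\tau=S_j'$. By the strong Markov property and \eqref{eq:attempt},
\[
 \pr_{x_0}(\Omega)\le c_2\sum_{j\ge1}\pr_{x_0}(S_j<\tau,\ S_j<\sigma_1\le S_j')\le c_2\,\pr_{x_0}(\sigma_1\le\tau)\le c_2(1-\pr_{x_0}(\Omega)).
\]
As $R\le r$, this proves (B) with $\eps=1/56$ and $p=c_2/(1+c_2)$.
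\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}{\rm(c)}]
Let $R<R_0$, let $Z_1,Z_2\sub B(x_0,R/2)$ be balls at positive distance from each other, and let $E,F\sub B(x_0,R)^c$. Let $\lambda_1,\lambda_2>0$ with $\lambda_1\lambda_2\ge C$. We claim that one of the sets
\begin{equation}\label{eq:twosets}
 \{x\in Z_1:\nu(x,E)>\lambda_1\nu(x,F)\},\qquad\{y\in Z_2:\nu(y,F)>\lambda_2\nu(y,E)\}
\end{equation}
is negligible. Suppose not. For $x\in Z_1$ let $\kappa_\delta(x)=\sup_z\nu(x,Z_2\cap B(z,\delta))$. The measure $\nu(x,\cdot)$ is finite on $Z_2$ and has no atoms, so $\kappa_\delta(x)\downarrow0$ as $\delta\downarrow0$. Hence for small $\delta$ the function
\[
 h=\nu(\cdot,E)-\lambda_1(\nu(\cdot,F)+\kappa_\delta)
\]
is positive on a non-negligible subset of $Z_1$. By \eqref{eq:iw}, $G_{Z_1}|h|$ is bounded. Lemma~\ref{lem:diff} gives a point $x$ and an open set $U_1$ with $x\in U_1\sub Z_1\cap B(x,\delta)$ and $G_{U_1}h(x)>0$. Exchanging the roles of $(Z_1,E,\lambda_1)$ and $(Z_2,F,\lambda_2)$, we get $y\in U_2\sub Z_2\cap B(y,\delta)$, with the same small $\delta$.

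Let $D=U_1\cup U_2$, $f(z)=\pr_z(X_{\tau_D}\in E)$ and $g(z)=\pr_z(X_{\tau_D}\in F)$. By \eqref{eq:iw},
\[
 f(x)\ge G_{U_1}(\nu(\cdot,E))(x),\qquad g(x)\le\pr_x(X_{\tau_{U_1}}\in F\cup U_2)\le G_{U_1}(\nu(\cdot,F)+\kappa_\delta)(x).
\]
Thus $f(x)>\lambda_1g(x)$, and likewise $g(y)>\lambda_2f(y)$. This contradicts \eqref{eq:bhi} and proves the claim.

Now let the centers of the three balls run over a countable dense set. Let their radii and $\lambda_1,\lambda_2$ be rational, and let $E,F$ run over a countable algebra generating the Borel subsets of $B(x_0,R)^c$. Let $N$ be the union of those sets \eqref{eq:twosets} which are negligible. For $x\in Z_1\setminus N$ and $y\in Z_2\setminus N$ the claim gives $\nu(x,E)\nu(y,F)\le C\nu(y,E)\nu(x,F)$, and by the monotone class theorem this extends to all Borel $E,F\sub B(x_0,R)^c$. Finally, if $0<d(x,y)<R_0/3$, then the three balls can be chosen so that $x\in Z_1$, $y\in Z_2$ and $B(x_0,R)\sub B(x,3d(x,y))$.
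\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}{\rm(d)}]
Let $M=5L+15$, with $L=1$ in the case (G2). Fix $x,y\notin N$ with $0<\ell=d(x,y)<R_0/(11M)$. Let $F_0=B(x,10M\ell)^c$, and put $\bar\nu(v,\cdot)=\nu(v,\cdot)/\nu(v,F_0)$ for $v\in B(x,M\ell)$. By (J$_0$), for $v,v'\in B(x,M\ell)\setminus N$,
\begin{equation}\label{eq:link}
 c_J^{-1}\bar\nu(v,\cdot)\le\bar\nu(v',\cdot)\le c_J\bar\nu(v,\cdot)\quad\text{on }B(v,3d(v,v'))^c.
\end{equation}
Let $z$ be at distance at least $s$ from $x$ and $y$. We show that $\bar\nu(x,\cdot)$ and $\bar\nu(y,\cdot)$ are comparable near $z$, with constant $c(1+\ell/s)^{\theta}$, where $c$ and $\theta$ depend only on $c_J$ and $L$. A countable covering then gives the same bound on $(B(x,s)\cup B(y,s))^c$, and (J) follows with exponent $2\theta$.

If $d(x,z)\ge4\ell$, then \eqref{eq:link} suffices. So let $d(x,z)<4\ell$, and hence $d(y,z)<5\ell$. Assume that $r=d(x,z)\le d(y,z)$, the other case being the same. All curves below lie in $B(x,M\ell)$. Points chosen on them are moved slightly, if necessary, so as to avoid $N$.

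\emph{Case} (G1). By connectedness there are points $x_0=x,x_1,\ldots,x_n$ with $d(x_j,z)=2^jr$, where $2^nr\le d(y,z)<2^{n+1}r$. Put $x_{n+1}=y$. Join $x_j$ to $x_{j+1}$ by a curve as in (G1), and cut it into at most $5L^2+1$ pieces of length at most $2^jr/(5L)$. Each piece is shorter than a quarter of its distance to $z$, so \eqref{eq:link} applies to its endpoints in a neighborhood of $z$. Since $n\le\log_2(5\ell/s)$, the required bound follows.

\emph{Case} (G2). Let $\pi(dv)=\nu(v,F_0)m(dv)$. For distinct $v,w\in B(x,10\ell)\setminus N$, let $S$ and $S'$ be the balls of radius $d(v,w)/10$ about $v$ and $w$. By symmetry, $\int_E\bar\nu(\cdot,E')d\pi=\int_{E'}\bar\nu(\cdot,E)d\pi$ for $E\sub S$ and $E'\sub S'$. By \eqref{eq:link}, $\pi(E)\bar\nu(v,E')\approx\pi(E')\bar\nu(w,E)$. Since $\pi$ is $\sigma$-finite and charges both balls, there is a number $k(v,w)=k(w,v)\ge0$ such that
\[
 \bar\nu(v,\cdot)\approx k(v,w)\pi\ \text{ on }S',\qquad\bar\nu(w,\cdot)\approx k(v,w)\pi\ \text{ on }S.
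\]
By \eqref{eq:link} again, $k(v,w)$ changes by a bounded factor when either argument moves by at most $d(v,w)/4$. Moving $z$ slightly, we may assume that $z\notin N$, and we need to compare $k(x,z)$ with $k(y,z)$.

Slide $y$ along a geodesic towards $z$, to a point $y'$ with $d(y',z)=r$. This takes at most $c\log(2+\ell/s)$ steps. If $d(x,y')\le r/2$, then a geodesic $[x,y']$ stays at distance at least $r/2$ from $z$, and so $k(x,z)\approx k(y',z)$. Otherwise, by the triangle inequality, $[z,y']$ stays at distance at least $r/4$ from $x$, and $[x,z]$ stays at distance at least $r/4$ from $y'$. Hence $k(x,z)\approx k(x,y')\approx k(z,y')=k(y',z)$.
\end{proof}

\section{Extensions and examples}\label{sec:ex}

We first give applications, and then examples which show the limits of the two theorems. Unless stated otherwise, $H_t=t$.

\begin{example}[The conditions of Cao and Chen]
The main theorem of \cite{CC} assumes, for a doubling function $\phi$ and for $d(x,y)$ and $r$ below a localization radius, that
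\[
 \nu(x,dz)\le c\Bigl(1+\frac{d(y,z)}{d(x,z)}\Bigr)^\theta\nu(y,dz),\qquad\nu(x,B(x,r)^c)\approx\frac1{\phi(r)},\qquad\pr_x(\tau_{B(x,r)}<t)\le\frac{ct}{\phi(r)},
\]
and that no distant ball receives almost all of the long jumps. The first condition implies (J). The other two give Assumption~\ref{as} and $\ex_x\tau_{B(x,r)}\ge c\phi(r)$, hence \eqref{eq:suffB}. So Theorem~\ref{th:main}(a) applies. The condition on distant balls is not needed, and the upper bound for the tails may be replaced by their finiteness.
\end{example}

For a L\'evy process in $\R^k$ with Gaussian matrix $Q$, drift $b$ and L\'evy measure $\nu$, Pruitt's function is
\[
 h(r)=\frac{\|Q\|}{r^2}+\int\min\Bigl(1,\frac{|z|^2}{r^2}\Bigr)\nu(dz)+\frac1r\Bigl|b+\int z(\ind_{|z|<r}-\ind_{|z|<1})\nu(dz)\Bigr|.
\]
It satisfies $h(2r)\approx h(r)\approx1/\ex_0\tau_{B(0,r)}$, with constants depending only on $k$ (\cite{Pru,Sch}). The convention on $R_0$ from Section~\ref{sec:bhi} applies to the next result.

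\begin{corollary}[L\'evy processes]
Suppose that $\nu$ has no atoms and has unbounded support. If $k=1$, suppose also that $\nu$ is symmetric. Then scale-invariant {\rm(BHI)} holds if and only if $\nu$ has a density and, for some $c$,
\begin{align}
 \nu(z+v)&\le c\,\nu(z),&&|v|\le\min(|z|/2,R_0),\label{eq:l1}\\
 h(r)&\le c\,\nu(\{|z|\ge r\}),&&0<r<R_0.\label{eq:l2}
\end{align}
\end{corollary}

\begin{proof}
Condition (B) gives $1-p\le\nu(\{|z|\ge\eps r\})\,\ex_0\tau_{B(0,r)}$, hence \eqref{eq:l2}. Conversely, \eqref{eq:l2} gives \eqref{eq:suffB}. Also, \eqref{eq:l1} implies (J$_0$). By Theorem~\ref{th:main}, it remains to derive \eqref{eq:l1} from (J$_0$).

By continuity of translations, (J$_0$) extends to all pairs of points. Thus
\[
 \nu(E)\nu(F-v)\approx\nu(E-v)\nu(F),\qquad 0<|v|<R_0,\quad E,F\sub\{|z|>3|v|\}.
\]
Taking for $F$ the complement of a large ball, we see that the support of $\nu$ is open in $\R^k\setminus\{0\}$. It is also closed, so it is the whole of this set. Next we choose $F$ with $\nu(F-v)=\nu(F)>0$. If $k\ge2$, we take the complement of a wide cylinder about the line $\R v$. If $k=1$, we take the complement of a long interval centered at $v/2$. This gives $\nu(E)\approx\nu(E-v)$. Averaging over $v$, we find that $\nu$ has a density, which at almost every $z$ is comparable to its own mean over $B(z,\min(|z|,R_0)/10)$. After a change on a null set, the density satisfies \eqref{eq:l1}.
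\end{proof}

For instance, scale invariance fails for a stable process of index less than $1$ with a non-zero drift. It also fails for a $1$-stable process whose spectral measure is not centered.

\begin{example}[Variable order]
Let $k\ge2$ and let $\alpha:\R^k\to[\alpha_1,\alpha_2]\sub(0,2)$ be continuous. Put $\nu(x,y)=|x-y|^{-k-\alpha(x)}$ for $|x-y|\le1$, and $\nu(x,y)=|x-y|^{-k-1}$ otherwise. Let $X_t$ be a Hunt process with this L\'evy kernel which satisfies Dynkin's formula on $C_c^2(\R^k)$ for
\[
 \A f(x)=\tfrac12\int(f(x+z)+f(x-z)-2f(x))\,\nu(x,x+z)\,dz.
\]
Then scale-invariant (BHI) holds for some $R_0>0$ if and only if
\begin{equation}\label{eq:logh}
 |\alpha(x)-\alpha(y)|\le\frac{c}{\log(1/|x-y|)},\qquad|x-y|\le\tfrac12.
\end{equation}
Indeed, let $\ell=|x-y|$ be small. Condition (J$_0$) with $E=\{3\ell\le|z-x|\le4\ell\}$ and $F=\{|z-x|\ge2\}$ gives $\ell^{\alpha(x)}\approx\ell^{\alpha(y)}$, which is \eqref{eq:logh}. Conversely, \eqref{eq:logh} gives $\nu(x,z)\approx\nu(y,z)$ for $|z-x|\ge3\ell$, hence (J$_0$). It also gives $|\A\ph|\le cr^{-\alpha(x)}$ in $B(x,r)$ for a standard bump function $\ph$ of this ball. So $\ex_x\tau_{B(x,r)}\ge c^{-1}r^{\alpha(x)}$, and \eqref{eq:suffB} follows. The tail condition of \cite{CC} fails here unless $\alpha$ is constant.
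\end{example}

\begin{example}[Diffusions with jumps]
Let $\nu(x,dy)=\nu(x,y)m(dy)$, with $m$ finite on balls. For each ball $B(x_0,R)$ with $R<R_0$, and uniformly for $x$ in it, suppose that $\nu(x,y)$ is bounded away from zero for $y\in B(x_0,2R)$, and that $\nu(x,y)\approx\nu(x_0,y)$ for the other $y$. Suppose also that for some $\gamma\in(0,1]$ and some non-increasing $\Phi\ge1$ satisfying \eqref{eq:test},
\begin{equation}\label{eq:three}
 \sup_{d(x,y)\ge t}\nu(x,y)\le\Phi(t),\qquad\pr_x\Bigl(\tau_{B(x,t)}\le\frac1{\Phi(t)}\Bigr)\le\frac12,\qquad G_{B(x,1)}\ind_A(x)\le c\,m(A)^\gamma
\end{equation}
for all $x$, $A$ and $t\in(0,1]$. Then (BHI) holds.

To see this, take $K=B(x_0,r)$ and $s=\min(1,R-r)$. Let $\mu$ be the normalization of the measure equal to $m$ on $B(x_0,2R)$ and to $\nu(x_0,\cdot)$ elsewhere. Condition (i) is clear. Put $\eta=1/\Phi(ts)$. If $c\,m(A\cap W)^\gamma\le\eta/8$, then with probability at least $1/4$ the process stays in $B(x,ts)\sub W$ longer than $\eta$ and spends at most $\eta/2$ of that time in $A$. So (i) and (ii) hold with $p=3/4$ and a constant multiple of $\Phi(ts)^{1/\gamma}$.

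In particular, consider a Hunt process in $\R^k$ which solves the martingale problem for
\[
 \sum_{i,j}a_{ij}\partial_{ij}f(x)+b\cdot\nabla f(x)+\int\bigl(f(x+z)-f(x)-\ind_{|z|<1}z\cdot\nabla f(x)\bigr)\nu(x,x+z)\,dz.
\]
Here $a$ and $b$ are bounded measurable functions, $a$ is uniformly elliptic, and $\nu(x,y)\approx|x-y|^{-k-\alpha}$ with $0<\alpha<2$. The first two bounds in \eqref{eq:three} hold with $\Phi(t)=ct^{-k-2}$, the second by Dynkin's formula. The third, with $\gamma=1/k$, is Krylov's estimate for diffusions with jumps (\cite{LM}, see also \cite{Foo}). Hence (BHI) holds, with no regularity of the coefficients.
\end{example}

\begin{example}[Sharpness of the integral test]
Let $\psi\ge0$ be non-increasing on $(0,\infty)$. For $x=(x_1,x_2)\in\R^2$ let $q(x)=\exp(-\psi(|x_2|))$, and let $n(z)=c(1+|z|)^{-3}$ be a probability density. Let $X_t$ move like the Brownian motion $Y_t$ generated by $\Delta$, and make jumps with density $n$ at rate $q(X_t)$. Thus $\nu(x,dy)=n(y-x)dy$ and $dH_t=q(X_t)dt$. We claim that
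\[
 \text{(BHI) holds}\quad\Longleftrightarrow\quad\int_0^1\psi(t)\,dt<\infty.
\]

Take $K=B(x_0,r)$, $s=\min(1,R-r)$ and $\mu=\nu(x_0,\cdot)$. Then (i) holds with constant functions. A disc $B(x,\varrho)$ with $\varrho=ts$ contains a disc of radius $\varrho/4$ on which $q\ge e^{-\psi(\varrho/4)}$. By scaling, with probability bounded below, $Y_t$ spends time at least $c\varrho^2$ in the smaller disc and leaves the larger one before time $\varrho^2$ and before the first jump. By the Schwarz inequality for the Green function, its mean time in $A$ before leaving is at most $c\varrho|A\cap W|^{1/2}$. Hence (ii) holds with $\Phi(t)=ct^{-2}e^{\psi(ts/4)}$, whatever $\psi$ is. If $\psi$ is integrable at $0$, then Theorem~\ref{th:fixed} gives (BHI).

Now let $\int_0^1\psi=\infty$, let $B=B(0,1)$, and let $M$ be large. The classical obstacle problem (\cite[Chapter~1]{Fri}) has a solution $\ph\in W^{2,3}(B)\cap C(\overline B)$ with
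\[
 0\le\ph\le1,\qquad\ph=1\text{ on }\partial B,\qquad\Delta\ph=Mq\ind_{\{\ph>0\}}\text{ in }B.
\]
Let $y_0=(0,0.3)$ and $y\in B(y_0,0.1)$. For large $M$, the maximum principle for $\ph-100|\cdot-y|^2$ in $B(y,0.1)\cap\{\ph>0\}$ shows that $\ph(y)=0$.

On the other hand, $\ph(0)>0$. Indeed, let $x,x'$ lie on the horizontal axis, with $|x-x'|\le w$ and $B(x',4w)\sub B$. In this disc $\Delta\ph\le Me^{-\psi(4w)}$. The mean value inequality on discs of radius $3w$ gives
\begin{equation}\label{eq:chain}
 \inf_{B(x',w)}\ph\ge\frac19\inf_{B(x,w)}\ph-Me^{-\psi(4w)}.
\end{equation}
Choose $w_*$ so small that $\ph\ge1/2$ on $B((1-5w_*,0),w_*)$. Let $2w_j$ be the length of the interval $\{w\in(0,w_*):Me^{-\psi(4w)}\le10^{-j}/180\}$. The sequence $w_j$ is non-increasing, and $\sum_jw_j=\infty$ because $\psi$ is not integrable. Walk from $(1-5w_*,0)$ to $0$ in finitely many steps of lengths at most $w_0,w_1,\ldots$ By \eqref{eq:chain} and induction, $\ph\ge10^{-j}/2$ on the disc of radius $w_j$ about the $j$-th point. So $\ph(0)>0$.

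Let $V=B\cap\{\ph>0\}$, $U=B(y_0,0.05)$ and $D=U\cup V$. Put $f(x)=\pr_x(|X_{\tau_D}|\ge1)$ and $g(x)=\pr_x(|X_{\tau_D}|\ge2)$. Let $T$ be the exit time of $Y_t$ from $V$, and let $\beta=\ex_0\int_0^Tq(Y_t)dt>0$. By Dynkin's formula, $\pr_0(Y_T\in\partial B)=\ph(0)+M\beta$. A jump occurs before $T$ with probability at most $\beta$. Thus $f(0)\ge(M-1)\beta$ and $g(0)\le\beta$. Let $\beta'>0$ be the probability that, starting from $y_0$, a jump occurs before $Y_t$ leaves $U$. Then $f(y_0)\le\beta'$ and $g(y_0)\ge c\beta'$. Hence \eqref{eq:bhi} forces $C(0,1/2,1)\ge c(M-1)$ for all large $M$, and (BHI) fails.
\end{example}

\begin{example}[The hypotheses of Theorem~\ref{th:main}]
Each hypothesis of the final equivalence is needed.

\emph{Geometry.} On $\R$ without symmetry, consider the strictly $\alpha$-stable process with only positive jumps, $1<\alpha<2$. It satisfies (J$_0$), and (B) holds by scaling. Let $D=(-1,0)\cup(0,1)$, $f(x)=\pr_x(X_{\tau_D}\le-1)$ and $g(x)=\pr_x(X_{\tau_D}\ge1)$. The process cannot jump over $0$ downwards, so $f(1/4)=0$, while $f(-1/4)g(1/4)>0$. Thus (BHI) fails. Nor is (J) necessary on $\R$. It fails for the compound Poisson process with $\nu(x,dy)=e^{x-y}\ind_{y>x}dy$, which satisfies (BHI) with $C=1$ by lack of memory.

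\emph{Atoms.} Let $\beta$ be a probability measure on $\R^2$ with a positive density. Consider the jump chain with $\nu(0,dy)=\beta(dy)$ and $\nu(x,dy)=\delta_0(dy)+e^{-|y|}\beta(dy)$ for $x\ne0$. If $f$ is regular harmonic in $D$, then by conditioning on the first jump, $f(0)/2\le f\le2f(0)$ on $D$ when $0\in D$, and $f$ is constant on $D$ otherwise. So (BHI) is scale-invariant. But (J$_0$) fails at the point $0$, which is not negligible.

\emph{Long jumps.} Uniform motion on $\R$ has the symmetric kernel $\nu=0$, which violates Assumption~\ref{as}. It satisfies (BHI) with $C=1$, but not (B).
\end{example}

\begin{thebibliography}{99}

\bibitem{Anc} A.~Ancona, \emph{Principe de Harnack \`a la fronti\`ere et th\'eor\`eme de Fatou pour un op\'erateur elliptique dans un domaine lipschitzien}, Ann. Inst. Fourier 28 (1978), 169--213.

\bibitem{BL} R.~F.~Bass, D.~A.~Levin, \emph{Harnack inequalities for jump processes}, Potential Anal. 17 (2002), 375--388.

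\bibitem{BJ} A.~Benveniste, J.~Jacod, \emph{Syst\`emes de L\'evy des processus de Markov}, Invent. Math. 21 (1973), 183--198.

\bibitem{BG} R.~M.~Blumenthal, R.~K.~Getoor, \emph{Markov Processes and Potential Theory}, Academic Press, 1968.

\bibitem{Bog} K.~Bogdan, \emph{The boundary Harnack principle for the fractional Laplacian}, Studia Math. 123 (1997), 43--80.

\bibitem{BKK08} K.~Bogdan, T.~Kulczycki, M.~Kwa\'snicki, \emph{Estimates and structure of $\alpha$-harmonic functions}, Probab. Theory Related Fields 140 (2008), 345--381.

\bibitem{BKK} K.~Bogdan, T.~Kumagai, M.~Kwa\'snicki, \emph{Boundary Harnack inequality for Markov processes with jumps}, Trans. Amer. Math. Soc. 367 (2015), 477--517; arXiv:1207.3160.

\bibitem{CC} S.~Cao, Z.-Q.~Chen, \emph{Uniform boundary Harnack principle for non-local operators on metric measure spaces}, arXiv:2410.20719.

\bibitem{CW1} Z.-Q.~Chen, J.-M.~Wang, \emph{Boundary Harnack principle for non-local operators on metric measure spaces}, arXiv:2312.02455.

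\bibitem{CW2} Z.-Q.~Chen, J.-M.~Wang, \emph{Boundary Harnack principle for diffusion with jumps on metric measure spaces}, arXiv:2608.13976.

\bibitem{Dah} B.~E.~J.~Dahlberg, \emph{Estimates of harmonic measure}, Arch. Rational Mech. Anal. 65 (1977), 275--288.

\bibitem{Dom} Y.~Domar, \emph{On the existence of a largest subharmonic minorant of a given function}, Ark. Mat. 3 (1957), 429--440.

\bibitem{Foo} M.~Foondun, \emph{Harmonic functions for a class of integro-differential operators}, Potential Anal. 31 (2009), 21--44.

\bibitem{Fri} A.~Friedman, \emph{Variational Principles and Free-Boundary Problems}, Wiley, 1982.

\bibitem{GK} T.~Grzywny, M.~Kwa\'snicki, \emph{Potential kernels, probabilities of hitting a ball, harmonic functions and the boundary Harnack inequality for unimodal L\'evy processes}, Stochastic Process. Appl. 128 (2018), 1--38.

\bibitem{KSV} P.~Kim, R.~Song, Z.~Vondra\v{c}ek, \emph{Uniform boundary Harnack principle for rotationally symmetric L\'evy processes in general open sets}, Sci. China Math. 55 (2012), 2317--2333.

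\bibitem{LM} J.-P.~Lepeltier, B.~Marchal, \emph{Probl\`eme des martingales et \'equations diff\'erentielles stochastiques associ\'ees \`a un op\'erateur int\'egro-diff\'erentiel}, Ann. Inst. H. Poincar\'e Sect. B 12 (1976), 43--103.

\bibitem{Pru} W.~E.~Pruitt, \emph{The growth of random walks and L\'evy processes}, Ann. Probab. 9 (1981), 948--956.

\bibitem{RS} X.~Ros-Oton, J.~Serra, \emph{The boundary Harnack principle for nonlocal elliptic operators in non-divergence form}, Potential Anal. 51 (2019), 315--331.

\bibitem{Sch} R.~L.~Schilling, \emph{Growth and H\"older conditions for the sample paths of Feller processes}, Probab. Theory Related Fields 112 (1998), 565--611.

\bibitem{Wu} J.-M.~Wu, \emph{Comparisons of kernel functions, boundary Harnack principle and relative Fatou theorem on Lipschitz domains}, Ann. Inst. Fourier 28 (1978), 147--167.

\end{thebibliography}

\end{document}
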